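\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\om}{\bar\omega_L}
\newcommand{\bp}{\mathbf p}

\begin{document}

\title{Sharp scaling of the first negative Lyapunov exponent and transport modes in the Zhang model.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the contraction rates of Zhang's model on a cube of side $L$ in $\mathbb Z^d$. We prove that the first negative Lyapunov exponent, counted per excitation, is of order exactly $L^{-d}$, with explicit constants, in every dimension and for all parameter values. We then show that, on any time interval of any trajectory, the contraction of every mode is comparable, uniformly in $L$, to the one given by the Laplacian weighted by the activity. For $d\le2$, the factor $2$ in the transport operator of Cessac, Blanchard and Kr\"uger must be replaced by at most $2/(1+\epsilon)$, where $\epsilon$ is the fraction of energy kept by a relaxing site. In these dimensions we also obtain the exact limit of the first exponent and of the slow finite-time modes when the energy is self-averaging. This condition holds automatically as $\epsilon\to1$.
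\end{abstract}

\section{Introduction.}

Self-Organized Criticality (SOC) was proposed in \cite{BTW} as a mechanism by which a slowly driven system develops events of all sizes. Energy enters in small quanta, is moved around by avalanches, and leaves through the boundary. Most studies concern the statistics of the avalanches. One may also ask how fast the stored energy is renewed, and by what effective law it is transported.

In Zhang's model \cite{Zhang} this is a question about Lyapunov exponents, because the Jacobian matrix of the dynamics is also the matrix that transports the energy. The description of the model as a hyperbolic dynamical system is due to Blanchard, Cessac and Kr\"uger \cite{BCK}. In \cite{CBK} the same authors bounded the first negative exponent $\lambda_L(1)$ by two asymptotic dissipation rates, which are themselves unknown. By mean-field arguments and simulations they then proposed that the slow modes are those of the operator $I+2\alpha\Delta\rho_L$, where $\rho_L$ is the density of active sites and $\alpha$ the diffusion coefficient. They also predicted that $|\lambda_L(1)|$ scales like $\om L^{-d}$, where $\om$ is the excitation frequency.

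Kruglikov and Rypdal \cite{KR} later proved uniform contraction for all parameters, over a time for which their bound is exponential in $L$, and showed that the spectrum collapses in the thermodynamic limit after a change of time. Dhar and Pradhan \cite{DP} derived a diffusion equation for marked grains in sandpiles, taking the jump rate of a grain to be proportional to the local toppling rate. To our knowledge, neither the order of $\lambda_L(1)$ nor a size-independent comparison with a transport operator has been proved. The obstacle is that the relaxation matrices do not commute and are strongly correlated.

In this paper we obtain such results from local conservation of energy, without any estimate of correlations. We first show that energies are bounded uniformly in $L$. We then prove the predicted scaling of $\lambda_L(1)$ for all parameters (Theorem \ref{T1}), and compare all the finite-time contraction rates with the spectrum of the weighted Laplacian (Theorem \ref{T2}). For $d\le2$ we show that the number of exponents on the scale $\om L^{-d}$ stays bounded (Theorem \ref{T3}), and that the proposed factor $2$ is too large whenever $\epsilon>0$ (Corollary \ref{C1}). Finally we identify the limiting operator and the exact constant in $\lambda_L(1)$ (Theorem \ref{T4}). Only this last theorem needs an assumption on the shape of the stationary state, which we verify as $\epsilon\to1$.

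\section{The model and its basic properties.}

\subsection{Definition.}

Let $\Lambda=\{1,\dots,L\}^d$, $L\ge2$, and $N=L^d$. Functions on $\Lambda$ are extended by zero, and their products are pointwise. The Laplacian is $\Delta f(x)=\sum_{y\sim x}f(y)-2df(x)$. Fix $E_c>0$ and $\epsilon\in[0,1)$, and call $\alpha=\frac{1-\epsilon}{2d}$.

The state at time $t$ is an energy configuration $X_t\ge0$. A site is \emph{active} if $X_t(x)\ge E_c$, and $Z_t$ is the indicator of the active sites. Set
\[
A_tv=v+\alpha\Delta(Z_tv),\qquad P_{s,t}=A_{t-1}\cdots A_s .
\]
If $Z_t\neq0$, then $X_{t+1}=A_tX_t$ (\emph{relaxation}): an active site keeps the fraction $\epsilon$ of its energy and gives the fraction $\alpha$ to each neighbour. If $Z_t=0$, the configuration is \emph{stable} and $X_{t+1}=X_t+\one_a$ (\emph{excitation}), where $a$ is uniform in $\Lambda$ and independent of the past. We consider only configurations reachable from stable ones. The Jacobian matrix $P_{s,t}$ has non-negative entries.

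\subsection{The energy norm.}

Call $\la u,v\ra=\sum_xu(x)v(x)$, $G=(-\Delta)^{-1}$ and $g=G\one$. The entries of $G$ are positive. Define
\[
(u,v)=\la u,Gv\ra,\qquad \|v\|^2=(v,v),\qquad |v|_g^2=\la g,v^2\ra .
\]
Operator norms, adjoints and singular values $\sigma_1\ge\dots\ge\sigma_N$ refer to $(\cdot,\cdot)$. We write $\nabla f$ for the differences of $f$ along edges, boundary edges included, so that $\|\Delta f\|=|\nabla f|_2$.

For a weight $a\ge0$, the operator $-\Delta a:v\mapsto-\Delta(av)$ is self-adjoint, with quadratic form $\la a,v^2\ra$. In particular each $A_t$ is self-adjoint. The eigenvalues $\kappa_1(a)\le\dots\le\kappa_N(a)$ of $-\Delta a$ increase with $a$. Set $\mu_k=\kappa_k(g)$. The positive matrix $g^{-1}G$ fixes $\one$, so the Perron--Frobenius theorem gives
\begin{equation}\label{mu1}
\mu_1=1,\qquad \|v\|\le|v|_g .
\end{equation}

The sine modes $e_\bp(x)=(\frac2{L+1})^{d/2}\prod_i\sin\frac{\pi p_ix_i}{L+1}$, $\bp\in\Lambda$, are orthonormal for $\la\cdot,\cdot\ra$. They satisfy $-\Delta e_\bp=\nu_\bp e_\bp$ with $4|\bp|^2\le(L+1)^2\nu_\bp\le\pi^2|\bp|^2$. We denote the lowest one by $e_1,\nu_1$. The maximum principle gives $1/d\le g\le(L+1)^2/8$. Since $\sum_x g(x)\ge\la\one,e_1\ra^2/\nu_1$, the lattice average $\bar g$ of $g$ is of order $L^2$.

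Set, with $1/0=\infty$,
\[
E_*=\max\{E_c+1,\ E_c\min(4d,1/\epsilon)\},\qquad R=E_*/E_c .
\]

\begin{lemma}\label{L1}
At all times $X_t\le E_*$, and for every $v$
\begin{equation}\label{diss}
\|v\|^2-\|A_tv\|^2\ge\frac\alpha R\la Z_t,v^2\ra .
\end{equation}
\end{lemma}

Inequality (\ref{diss}) is the usual energy estimate for relaxation methods. It is also a discrete form of the duality estimate for $\partial_tv=\Delta(av)$ \cite{PS}. The parity argument in the proof comes from \cite{BCK,KR}.

\begin{proof}
Count time from the start of an avalanche, when a single site is active, with energy less than $E_c+1$. One has
\begin{equation}\label{expand}
\|v\|^2-\|A_tv\|^2=2\alpha\la Z_t,v^2\ra-\alpha^2\la Z_tv,-\Delta(Z_tv)\ra .
\end{equation}

Suppose first that $\epsilon(E_c+1)>E_c$. If $X_t\le M=E_c+1$, each site keeps at most $\epsilon M$ and receives at most $(1-\epsilon)M$, so $X_{t+1}\le M$. Since $-\Delta\le4d$, (\ref{expand}) is at least $2\alpha\epsilon\la Z_t,v^2\ra$, and here $\epsilon>1/R$.

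Suppose now that $\epsilon(E_c+1)\le E_c$. We claim that $\epsilon X_t<E_c$, and that the distance from any site active at time $t$ to the initial site has the parity of $t$. If this holds at time $t$, each site keeps less than $E_c$ and receives at most $(1-\epsilon)\max X_t$, whence $\epsilon X_{t+1}<E_c$. The sites with the parity of $t$ receive nothing, so they are not active at time $t+1$. This proves the claim. Active sites are therefore never adjacent, and (\ref{expand}) equals $\alpha(1+\epsilon)\la Z_t,v^2\ra$.

It remains to show, in this case, that $X_t\le M=\max(E_c+1,4dE_c)$. This is clear for $t=0,1$. Assume it before time $t\ge2$, and let $x$ be active at time $t$. By parity, $x$ receives nothing in the step from $t-2$ to $t-1$. If $x$ was active at time $t-2$, then $X_t(x)\le\epsilon M+(1-\epsilon)M$. If not, each neighbour $y$ of $x$ has $X_{t-1}(y)\le E_c+(1-\frac1{2d})M$. Then $X_t(x)\le2E_c+(1-\frac1{2d})M\le M$.
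\end{proof}

\subsection{Stationary state and energy balance.}

For $s\le t$, let $b_{s,t}(x)$ be the number of excitations of $x$ during $[s,t)$, and call
\[
n_{s,t}=\sum_{s\le i<t}Z_i,\qquad U_{s,t}=\alpha\sum_{s\le i<t}Z_iX_i .
\]
Conservation of energy and Lemma \ref{L1} give
\begin{equation}\label{cons}
U_{s,t}=G(b_{s,t}+X_s-X_t),\qquad \alpha E_c\,n_{s,t}\le U_{s,t}\le\alpha E_*\,n_{s,t}.
\end{equation}
In particular, avalanche durations are bounded for fixed $L$.

Fix any ergodic stationary law of the Markov chain $(X_t)$, for instance the SRB state postulated in \cite{CBK}. Uniqueness is not needed. Call $\om>0$ the probability that $X_t$ is stable, and $\rho_L=\E Z_t$. Dividing (\ref{cons}) by $t-s\to\infty$, as in Dhar's computation for the abelian sandpile \cite{Dhar}, one gets
\begin{equation}\label{rho}
\frac{\om}{NE_*}\,g\le\alpha\rho_L\le\frac{\om}{NE_c}\,g .
\end{equation}
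Every site therefore relaxes. Afterwards its energy never falls below $\epsilon E_c$, so $X_t\ge\epsilon E_c$ almost surely at stationarity.

\section{Lyapunov exponents and transport.}

The Lyapunov exponents of the relaxation dynamics are the almost sure limits $\lambda_L(k)=\lim_t t^{-1}\log\sigma_k(P_{0,t})\in[-\infty,0]$. The exponents per excitation are $\lambda_L(k)/\om$.

\subsection{The first negative exponent.}

\begin{theorem}\label{T1}
For all $d\ge1$, $L\ge2$, $E_c>0$ and $\epsilon\in[0,1)$,
\begin{equation}\label{main}
\frac1{2E_*-\epsilon E_c}\ \le\ \frac{L^d\,|\lambda_L(1)|}{\om}\ \le\ \frac2{(1+\epsilon-\alpha/\bar g)\,E_c}.
\end{equation}
Moreover,
\begin{equation}\label{varga}
(1+\epsilon)\,|\lambda_L(1)|\le\alpha\,\kappa_1\big(2\rho_L+|\lambda_L(1)|\big).
\end{equation}
\end{theorem}

Here $\alpha/\bar g$ is at most $1/2$ and is $O(L^{-2})$. For example, in the original model ($d=2$, $\epsilon=0$) with $E_c\ge1/3$, the quantity $E_cL^2|\lambda_L(1)|/\om$ lies between $1/16$ and $2+O(L^{-2})$. By (\ref{rho}), $|\lambda_L(1)|$ is also of order $L^{-2}$ times the lattice average of $\rho_L$. Both scaling laws for $\lambda_L(1)$ predicted in \cite{CBK} therefore hold.

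The proof of (\ref{varga}) uses the relaxation frequencies but not the order in which sites relax. For cyclic sweeps, the corresponding limit on the speed of the Gauss--Seidel method goes back to Varga \cite{Varga}.

\begin{proof}
Call $\lambda=|\lambda_L(1)|$, $v_t=P_{0,t}\one\ge0$ and $w_t=Gv_t$. The column sums of $A_t$ are at least $\alpha$, so $\lambda<\infty$ and $w_t>0$. For fixed $L$, both $\la v_t,g\ra$ and each $w_t(x)$ are comparable to the sum of the entries of $P_{0,t}$. They all decay at the exponential rate $\lambda$.

\emph{Lower bound.} Consider
\[
\Phi_t=\la v_t,G(2E_*-X_t)\ra,\qquad E_*\la v_t,g\ra\le\Phi_t\le(2E_*-\epsilon E_c)\la v_t,g\ra .
\]
In a relaxation step $GX$ decreases by $\alpha Z_tX_t$ and $Gv$ decreases by $\alpha Z_tv_t$. Hence
\[
\Phi_{t+1}-\Phi_t=\alpha\la Z_tv_t,\,X_t+X_{t+1}-2E_*\ra\le0 .
\]
An excitation at $a$ lowers $\Phi_t$ by $w_t(a)$. The mean of this loss over $a$ is $\la v_t,g\ra/N\ge\theta\Phi_t$, where $\theta=[N(2E_*-\epsilon E_c)]^{-1}<1$. Let $j_t$ be the number of excitations in $[0,t)$. Then $(1-\theta)^{-j_t}\Phi_t$ is a non-negative supermartingale, so it is almost surely bounded. Since $j_t/t\to\om$, we get $\lambda\ge\theta\om$.

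\emph{Upper bound.} Interpolate $v_t$ and $w_t$ linearly between integer times, and write $v_x,w_x$ for their values at $x$. The functions $u_x=-\log w_x$ are non-decreasing in time, and $u_x(T)=\lambda T+o(T)$. For a function $\varphi$ on $\Lambda$ we estimate in two ways
\[
I_T=\sum_x\varphi(x)^2\int_0^T\frac{v_x}{w_x}\,du_x
=\sum_x\varphi(x)^2\int_0^T\Big(2d-\sum_{y\sim x}\frac{w_y}{w_x}\Big)du_x .
\]

For neighbours $x,y\in\Lambda$, the ratio $h=w_y/w_x$ stays bounded and $dh=h(du_x-du_y)$. Thus $\int h\,du_x=\int h\,du_y+O(1)$, and
\begin{align*}
\varphi(x)^2\!\int_0^T\! h\,du_x+\varphi(y)^2\!\int_0^T\! h^{-1}du_y
&=\int_0^T\!\big(\varphi(x)^2h+\varphi(y)^2h^{-1}\big)du_y+O(1)\\
&\ge2\varphi(x)\varphi(y)\lambda T+o(T).
\end{align*}
Summing over edges gives
\begin{equation}\label{I1}
I_T\le\lambda T\la\varphi,-\Delta\varphi\ra+o(T).
\end{equation}

On the other hand, $u_x$ moves only when $x$ relaxes. If this happens at time $t$, put $p=\alpha v_t(x)/w_t(x)\in[0,1)$. For $0\le s\le1$,
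\[
w_{t+s}(x)=(1-sp)w_t(x),\qquad v_{t+s}(x)\ge(1-s+\epsilon s)v_t(x).
\]
The increment of $u_x$ is $\ell=-\log(1-p)$, and
\begin{align*}
\alpha\int_t^{t+1}\frac{v_x}{w_x}\,du_x&\ge\int_0^1\frac{p^2(1-s+\epsilon s)}{(1-sp)^2}\,ds\\
&=(e^{-\ell}-1+\ell)+\epsilon(e^\ell-1-\ell)\ \ge\ (1+\epsilon)\frac{\ell^2}{2+\ell}.
\end{align*}
The last step uses $e^{-\ell}\ge\frac{2-\ell}{2+\ell}$ and $e^\ell\ge1+\ell+\frac{\ell^2}2$. Up to time $T$, the site $x$ relaxes $\rho_L(x)T+o(T)$ times, and the increments $\ell$ add up to $\lambda T+o(T)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{I2}
\alpha I_T\ge(1+\epsilon)\lambda^2T\sum_x\frac{\varphi(x)^2}{2\rho_L(x)+\lambda}+o(T).
\end{equation}

Take $a=2\rho_L+\lambda$ and $\varphi=a\psi$, where $\psi$ is the first eigenvector of $-\Delta a$. Then $\la\varphi,-\Delta\varphi\ra=\kappa_1(a)\sum\varphi^2/a$. Since $\lambda>0$, (\ref{I1}) and (\ref{I2}) give (\ref{varga}). Finally, the test vector $\one$ gives $\kappa_1(a)\le\sum a/\sum g$. With (\ref{rho}) this yields
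\[
(1+\epsilon)\lambda\le\frac{2\om}{NE_c}+\frac{\alpha\lambda}{\bar g},
\]
which is the upper bound in (\ref{main}).
\end{proof}

\subsection{The transport operator on a finite time interval.}

\begin{theorem}\label{T2}
Take any trajectory and any $s<t$, and call $P=P_{s,t}$, $n=n_{s,t}$. For every $v$,
\begin{equation}\label{forms}
\frac{\alpha}{2R^3}\la n,(Pv)^2\ra\le\|v\|^2-\|Pv\|^2\le2(v,v-Pv)\le4R\alpha\la n,v^2\ra .
\end{equation}
Consequently, for every $k=1,\dots,N$,
\begin{equation}\label{sing}
\frac{\alpha\kappa_k(n)}{2R^3+\alpha\kappa_k(n)}\le1-\sigma_k(P)^2\le\min\{1,\ 4R\alpha\kappa_k(n)\}.
\end{equation}
\end{theorem}

The two sides of (\ref{sing}) agree up to a factor depending only on $R$. The fraction of the $k$-th mode that has been dissipated is thus determined, up to this factor, by the numbers of relaxations alone. At stationarity $\E n=(t-s)\rho_L$, so $\alpha\Delta n$ is the empirical version of the generator proposed in \cite{CBK}. The interval may be part of one avalanche or may contain many.

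\begin{proof}
Call $v_i=P_{s,i}v$, $\mathcal D=\|v\|^2-\|Pv\|^2$ and $S=\alpha\sum_{s\le i<t}\la Z_i,v_i^2\ra$. Lemma \ref{L1} gives $S\le R\mathcal D$. One has $\mathcal D=2(v,v-Pv)-\|v-Pv\|^2$, and
\[
(v,v-Pv)=\alpha\sum_i\la v,Z_iv_i\ra\le\big(\alpha\la n,v^2\ra\,S\big)^{1/2}.
\]
Hence $S\le4R^2\alpha\la n,v^2\ra$, and the last two inequalities of (\ref{forms}) follow.

For the first one, set $q_i=v_i^2/X_i$, with $q_i=0$ where $X_i=0$. Say that $x$ is \emph{regular} at time $i$ if $X_i(x)>0$ or $v_i(x)=0$. Active sites are regular. If $x$ is regular, so is every $y$ with $A_i(x,y)>0$, because such a $y$ is either $x$ or active. Since $v_{i+1}=A_iv_i$ and $X_{i+1}\ge A_iX_i$, the Cauchy--Schwarz inequality gives $v_{i+1}(x)^2\le X_{i+1}(x)\,(A_iq_i)(x)$. A regular site therefore stays regular, and there
\begin{equation}\label{sub}
q_{i+1}(x)\le(A_iq_i)(x).
\end{equation}

We test (\ref{sub}) against the accumulated flux $U_i=U_{s,i}$. All sites where $U_{i+1}>0$ are regular at time $i$. By (\ref{cons}), $\Delta U_{i+1}\le X_{i+1}\le E_*$. Therefore
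\[
\la U_{i+1},q_{i+1}\ra-\la U_i,q_i\ra\le\alpha\la X_i+\Delta U_{i+1},\,Z_iq_i\ra\le2R\alpha\la Z_i,v_i^2\ra .
\]
Summing over $i$, with $U_s=0$, gives
\[
\frac\alpha R\la n,v_t^2\ra\le\la U_t,q_t\ra\le2RS\le2R^2\mathcal D .
\]
This proves (\ref{forms}). With $K=-\alpha\Delta n$, we have shown that $\|(I+K/2R^3)^{1/2}P\|\le1$ and $P^*P\ge I-4RK$. The min-max principle gives (\ref{sing}).
\end{proof}

\section{Scaling limit of the slow modes.}

In this section $d\le2$ and $E_c$ is fixed, while $\epsilon$ may depend on $L$. Note that $E_*$ and $R$ are bounded uniformly in $\epsilon$. Positive constants $c,C$ never depend on $L$ or $\epsilon$.

We start from the stationary law conditioned on stability. Let $0=\tau_0<\tau_1<\dots$ be the stable times. For an integer $m$, call $Q_m=P_{0,\tau_{mN}}$ the Jacobian matrix after $mN$ excitations. The chain $(X_{\tau_j})$ is stationary and ergodic, and $\tau_j/j\to1/\om$. The subadditive ergodic theorem gives
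\begin{equation}\label{king}
\frac N{\om}\sum_{i\le k}\lambda_L(i)=\lim_{m\to\infty}\frac1m\,\E\sum_{i\le k}\log\sigma_i(Q_m),
\end{equation}
and the limit is also the infimum over $m$.

\subsection{Separation of the slow modes.}

Call $D(x)$ the distance from $x$ to $\mathbb Z^d\setminus\Lambda$. Call $\Pi_M$ the orthogonal projection on the span of the eigenvectors of $-\Delta g$ with eigenvalue at most $M$.

\begin{lemma}\label{L2}
\begin{enumerate}
\item[(a)] $g\ge cD^2\big(1+\log\frac{L+1}{2D}\big)\ge cD\log L$.
\item[(b)] $|\nabla h|_\infty^2\le C|h|_\infty|\Delta h|_\infty$ for every $h$ on $\Lambda$.
\item[(c)] Given $M$ and $\eta\in(0,1)$, there is $B$, independent of $L$, with the following property. For each $\psi$ in the range of $\Pi_M$ with $\|\psi\|^2=L^{d+2}$, there is $f$ such that
\[
|\psi-f|_g\le\eta\|\psi\|,\qquad |f|_\infty+L|\nabla f|_\infty+L^2|\Delta f|_\infty\le B .
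\]
Moreover, the rank of $\Pi_M$ is bounded uniformly in $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) One has $g(x)=\int_0^\infty\prod_iS_s(x_i)\,ds$, where $S_s=e^{s\Delta}\one$ in dimension one. For an integer $\ell\in[2D,L+1]$, each $x_i$ lies in a subinterval of $[0,L+1]$ of length $\ell$, at distance at least $D$ from its ends. Comparison with the first sine mode of that interval gives $S_s(x_i)\ge e^{-\pi^2}2D/\ell$ for $s\le\ell^2$. Use $\ell=2D$ for $s\le4D^2$, and $\ell=\lceil\sqrt s\,\rceil$ for $4D^2<s\le(L+1)^2$. Since $d\le2$, this gives $g\ge cD^2(1+\sum_{2D<\ell\le L+1}1/\ell)$. The second inequality holds because $D(1+\log\frac{L+1}{2D})$ increases on $[1,\frac{L+1}2]$.

(b) Extend $h$ to $\mathbb Z^d$ by odd reflections and write $h=e^{T\Delta}h-\int_0^Te^{s\Delta}\Delta h\,ds$. Apply the standard bound $|\nabla e^{s\Delta}u|_\infty\le Cs^{-1/2}|u|_\infty$ and optimize over $T$.

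(c) By homogeneity take first $\|\psi\|=1$. Then $\varphi=g\psi$ satisfies $|\nabla\varphi|_2\le M$, hence $|\varphi|_2\le CML$. For small $\delta$ put $\tilde\psi=\varphi/\max(g,\delta L^2)$. By (a), $D^2/g\le C/\log(1/\delta)$ wherever $g<\delta L^2$. Hardy's inequality along lattice lines gives $\sum\varphi^2/D^2\le C|\nabla\varphi|_2^2$. Therefore
\[
|\psi-\tilde\psi|_g^2\le\sum_{g<\delta L^2}\frac{\varphi^2}g\le\frac{CM^2}{\log(1/\delta)} .
\]
Fix $\delta$ so that this is at most $\eta^2/4$. By (b), $|\nabla g|_\infty\le CL$. It follows that $|\tilde\psi|_2\le C'/L$ and $|\nabla\tilde\psi|_2\le C'/L^2$, with $C'=C'(M,\delta)$.

Let $f$ be the projection of $\tilde\psi$ on the sine modes with $|\bp|\le p_0$. Then $|\tilde\psi-f|_g\le CC'/p_0\le\eta/2$ for $p_0$ large. After multiplication by $L^{1+d/2}$, $f$ has boundedly many sine coefficients, each at most $C'L^{d/2}$. This gives $B$. Finally, $\psi\mapsto f$ is linear, and it is injective by (\ref{mu1}), so the rank of $\Pi_M$ is at most $p_0^d$.
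\end{proof}

\begin{corollary}\label{C1}
Call $\kappa=\alpha\kappa_1(\rho_L)$. Then
\[
\frac1{2R}\le\frac{|\lambda_L(1)|}{\kappa}\le\frac2{1+\epsilon}+O\Big(\frac1{\log L}\Big).
\]
\end{corollary}

The largest eigenvalue of the operator $I+2\alpha\Delta\rho_L$ of \cite{CBK} is $1-2\kappa$. For fixed $\epsilon>0$ and $L\to\infty$, it overestimates the first decay rate by a factor of at least $1+\epsilon$.

\begin{proof}
By (\ref{mu1}) and (\ref{rho}), $\kappa\le\om/(NE_c)$. With (\ref{main}) this gives the lower bound. It also gives $\kappa/\min\rho_L\le R\alpha/\min g\le C/\log L$. Now (\ref{varga}) implies $(1+\epsilon)|\lambda_L(1)|\le2\kappa+|\lambda_L(1)|\,\kappa/\min\rho_L$.
\end{proof}

\begin{theorem}\label{T3}
For $L$ large enough and all $k\le N$,
\[
\frac N{\om}\sum_{i\le k}|\lambda_L(i)|\ge c\sum_{i\le k}\log\Big(1+\frac{\mu_i}{2R^3}\Big).
\]
In particular, for every $M$, the number of exponents in $[-M\om/N,0]$ is bounded uniformly in $L$.
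\end{theorem}

\begin{proof}
Let $b$ count the first $m_0N$ excitations. Then $Gb(x)$ is a sum of independent variables with values in $[0,G(x,x)]$, and its mean is $m_0g(x)$. Also $G(x,x)\le D(x)$, since $G(x,x)$ is the effective resistance from $x$ to the boundary. Chernoff's bound and Lemma \ref{L2}(a) give
\[
{\rm Prob}\big[Gb(x)\le m_0g(x)/2\big]\le e^{-m_0g(x)/8D(x)}\le L^{-cm_0}.
\]
Fix an integer $m_0$, depending only on $E_c$, with $m_0\ge4E_*$ and $cm_0>2$. With probability tending to one, (\ref{cons}) gives $\alpha n_{0,\tau_{m_0N}}\ge(m_0/2-E_c)g/E_*\ge g$ at every site. On this event Theorem \ref{T2} yields
\begin{equation}\label{smooth}
\|Q_{m_0}v\|^2+\frac1{2R^3}|Q_{m_0}v|_g^2\le\|v\|^2\quad\hbox{for all }v .
\end{equation}
Thus $\sigma_i(Q_{m_0})^2\le(1+\mu_i/2R^3)^{-1}$ on this event, while $\sigma_i\le1$ always. Now apply (\ref{king}). The last assertion follows because $|\lambda_L(k)|$ is at least the mean of $|\lambda_L(1)|,\dots,|\lambda_L(k)|$, and $\mu_i\to\infty$ uniformly in $L$ by Lemma \ref{L2}(c).
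\end{proof}

\subsection{The limiting transport operator.}

We now let $L\to\infty$ along any sequence satisfying the following law of large numbers.

\begin{assumption}\label{H}
There is $\bar x>0$ such that, for every continuous $F$ on $[0,1]^d$,
\[
\frac1N\sum_xF\Big(\frac x{L+1}\Big)\big(X_0(x)-\bar x\big)\to0\quad\hbox{in probability.}
\]
\end{assumption}

\begin{theorem}\label{T4}
Under Assumption \ref{H}, the following hold, with random errors tending to zero in probability.
\begin{enumerate}
\item[(a)] For all fixed $m$ and $M$, $\ \|(Q_m-e^{m\Delta g/\bar x})\Pi_M\|\to0$.
\item[(b)] For all fixed $k$ and $m>m_0$,
\[
e^{-m\mu_k/\bar x}-o(1)\le\sigma_k(Q_m)\le e^{-(m-m_0)\mu_k/\bar x}+o(1).
\]
\item[(c)] $\lambda_L(1)=-(1+o(1))\,\om/(\bar xL^d)$. For each fixed $k$,
\[
\frac{\bar xN}{\om}\sum_{i\le k}\lambda_L(i)\le-\sum_{i\le k}\mu_i+o(1).
\]
\end{enumerate}
\end{theorem}

The transport operator per time step is thus $I+\frac{\om}{N\bar x}\Delta g$, which corresponds to the equation of Dhar and Pradhan \cite{DP}. By (\ref{cons}) it equals $I+\alpha\Delta\,\E[Z_tX_t]/\bar x$, the mean being taken in the unconditioned stationary state. The factor that multiplies $\rho_L$ is therefore the mean energy of an active site divided by $\bar x$. The proof follows the corrector method of homogenization theory \cite{BLP}. Here the energy configuration itself supplies the corrector.

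\begin{proof}
In Steps 1 and 2, $C$ may depend on $\bar x$, $m$ and $M$. Call $V=L^{d+2}$. By (\ref{cons}), always
\begin{equation}\label{total}
\alpha\sum_xn_{0,\tau_{mN}}(x)\le CV .
\end{equation}

\emph{Step 1: the corrector is small.} Define
\[
\chi_t=G(\bar x-X_t),\qquad\zeta=L^{-2}\max_{t\le\tau_{mN}}|\chi_t|_\infty .
\]
Clearly $\zeta\le C$. We show that $\zeta\to0$ in probability. The sine expansion gives
\begin{equation}\label{four}
|Gh|_\infty\le CL^{2-d/2}\sum_\bp|\bp|^{-2}\,|\la h,e_\bp\ra| .
\end{equation}
For $h=\bar x-X_0$, each of the numbers $L^{-d/2}\la h,e_\bp\ra$ tends to zero by assumption, and their squares have a bounded sum. Since $\sum|\bp|^{-4}<\infty$, we get $|\chi_0|_\infty=o(L^2)$. By stationarity the same holds at any prescribed $\tau_j$.

Split the $mN$ excitations into $O(m/\delta)$ blocks of at most $\delta N$ excitations, with $\delta<1$. Let $[\tau_j,\tau_{j'}]$ be one block, and $b$ its excitation count. Since $U\ge0$, (\ref{cons}) gives
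\[
\chi_{\tau_j}-Gb\le\chi_t\le\chi_{\tau_{j'}}+Gb\qquad(\tau_j\le t\le\tau_{j'}).
\]
Each $\la b,e_\bp\ra$ has variance at most $1$. By (\ref{four}), $\E|G(b-\E b)|_\infty\le CL^{2-d/2}\log L$, while $G\,\E b\le\delta g$. Hence $\zeta\le C\delta+o(1)$, and $\delta$ is arbitrary.

\emph{Step 2: proof of (a).} The rank of $\Pi_M$ is bounded, so it suffices to treat one eigenvector $\psi$, with $-\Delta(g\psi)=\mu\psi$, $\mu\le M$ and $\|\psi\|^2=V$. Fix $\eta$ and take $f$ from Lemma \ref{L2}(c). Constants called $B$ may depend on $\eta$ as well; those called $C$ do not. Put
\[
Y_t=\bar xf+\Delta(f\chi_t)=fX_t+r_t,
\]
where
\[
r_t(x)=\chi_t(x)\Delta f(x)+\sum_{y\sim x}\big(f(y)-f(x)\big)\big(\chi_t(y)-\chi_t(x)\big).
\]
Lemma \ref{L2}(b) gives $|\nabla\chi_t|_\infty\le CL\sqrt\zeta$. Therefore
\begin{equation}\label{small}
|r_t|_\infty^2\le B\zeta,\qquad\|\Delta(f\chi_t)\|^2\le B\zeta V .
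\end{equation}
Set $\beta=1-\mu/(N\bar x)$, which lies in $(0,1)$ for large $L$, and
\[
\gamma_t=\beta^{j_t},\qquad v_t=P_{0,t}(fX_0),\qquad u_t=v_t-\gamma_tY_t .
\]
Then $u_0=-r_0$, so $\|u_0\|^2\le B\zeta V$.

We first bound $|u_t|_g$. For this choice of $v_0$ all sites are regular, so (\ref{sub}) holds everywhere. Since $\Delta g\le0$, the sum $\la g,q_t\ra$ is non-increasing. Hence $|v_t|_g\le E_*|f|_g$, and
\begin{equation}\label{apriori}
\|u_t\|\le|u_t|_g\le(C+B\sqrt\zeta)\sqrt V .
\end{equation}

In a relaxation step $\chi_{t+1}=\chi_t+\alpha Z_tX_t$. Thus $u_{t+1}=u_t+\alpha\Delta(Z_tz)$, with $z=u_t+\gamma_tr_t$. By (\ref{diss}),
\[
\|u_{t+1}\|^2-\|u_t\|^2=\|A_tz\|^2-\|z\|^2+2\alpha\gamma_t\la r_t,Z_tz\ra\le R\alpha\la Z_t,r_t^2\ra .
\]
By (\ref{total}) and (\ref{small}), all relaxation steps together contribute at most $B\zeta V$.

In an excitation step at $a$, one has $\chi_{t+1}=\chi_t-G\one_a$. Thus $u_{t+1}=u_t+\xi$, with
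\[
\xi=\gamma_t\big[(1-\beta)Y_t+\beta\Delta(f\,G\one_a)\big].
\]
Since $|\nabla G\one_a|_2^2=G(a,a)\le L$, the Poincar\'e inequality gives $\|\Delta(f\,G\one_a)\|^2\le BL$. Also $\|Y_t\|^2\le BV$ and $V/N^2\le L$, so $\|\xi\|^2\le BL$. Using $\mu\psi+\Delta(g\psi)=0$, the mean of $\xi$ over $a$ is
\[
\bar\xi=\frac{\gamma_t}N\Big[\mu(f-\psi)+\Delta\big(g(f-\psi)\big)+\frac\mu{\bar x}\Delta(f\chi_t)-(1-\beta)\Delta(fg)\Big].
\]
Now $|(u,\Delta(gh))|\le|u|_g|h|_g$ and $\|\Delta(fg)\|^2\le BV$. With (\ref{mu1}), (\ref{small}) and (\ref{apriori}) we obtain
\[
|(u_t,\bar\xi)|\le\frac VN\Big(C\eta+B\sqrt\zeta+\frac BN\Big).
\]

There are $mN$ excitation steps, and $NL=o(V)$. Adding all contributions and using Step 1 gives
\[
\E\|u_{\tau_{mN}}\|^2\le(C\eta+o(1))V .
\]
Both $v_0=Y_0-r_0$ and $Y_{\tau_{mN}}$ lie within $(\bar x\eta+B\sqrt\zeta)\sqrt V$ of $\bar x\psi$. Moreover $\|Q_m\|\le1$ and $\beta^{mN}=e^{-m\mu/\bar x}+o(1)$. Letting $L\to\infty$ and then $\eta\to0$ proves (a).

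\emph{Step 3: proof of (b).} One has $\mu_k\le\kappa_k(\one)\max g\le Ck^2$. The lower bound thus follows from (a) and $\sigma_k(Q_m)\ge\sigma_k(Q_m\Pi_M)$. For the upper bound write $Q_m=Q'Q_{m_0}$, where $Q'$ has the law of $Q_{m-m_0}$. On the event (\ref{smooth}), $\|(I-\Pi_M)Q_{m_0}\|^2\le2R^3/M$. Hence
\[
\sigma_k(Q_m)\le\sigma_k(Q'\Pi_M)+(2R^3/M)^{1/2}.
\]
Apply (a) to $Q'$, and let $M\to\infty$.

\emph{Step 4: proof of (c).} Insert (b) in (\ref{king}), using $\log\sigma_i\le0$, and then let $m\to\infty$. This gives the bound on the sums. It remains to bound $\lambda_L(1)$ from below.

In dimension one, $|e_p|\le p\,e_1$, and $\nu_p-\nu_1\ge p^2/(L+1)^2$ for $p\ge2$. Taking the product over coordinates, $e^{s\Delta}(x,y)\ge2^{-d}e^{-s\nu_1}e_1(x)e_1(y)$ for $s\ge CL^2$. Integration gives $G(x,y)\ge c_0e_1(x)e_1(y)/\nu_1$, with an absolute constant $c_0\in(0,1]$. In terms of the unit vector $h=\sqrt{\nu_1}\,e_1$, this reads
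\[
(u,v)\ge c_0\,(u,h)(v,h)\qquad\hbox{for all }u,v\ge0 .
\]
Call $W(P)=c_0(h,Ph)\le\|P\|$. The adjoint of a product of matrices $A_t$ is the reversed product, which is again non-negative. For two such products, taking $u=P'^*h$ and $v=Ph$ gives $W(P'P)\ge W(P')W(P)$. By (\ref{king}), for every $m$,
\begin{equation}\label{super}
\frac N{\om}\lambda_L(1)\ge\frac1m\,\E\log W(Q_m).
\end{equation}

We need a deterministic lower bound on $W(Q_m)$. Since $h^2\le C/V$, (\ref{forms}) gives $(h,Ph)\ge1/2$ on every time interval where $\alpha\sum_xn(x)\le cV$. One step contributes at most $N=V/L^2$ to this sum. By (\ref{total}), for large $L$, $[0,\tau_{mN}]$ splits into a bounded number of such intervals. Hence $\log W(Q_m)$ is bounded below by a constant independent of $L$.

Finally $|h|_g\le C$, so $\|(I-\Pi_M)h\|^2\le C/M$. Part (a) then gives, in probability,
\[
(h,Q_mh)=(h,e^{m\Delta g/\bar x}h)+o(1)\ge e^{-m/\bar x}\frac{(h,\one)^2}{\|\one\|^2}+o(1)\ge c_1e^{-m/\bar x}+o(1),
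\]
with an absolute constant $c_1>0$. By (\ref{super}),
\[
\liminf_{L\to\infty}\frac N{\om}\lambda_L(1)\ge-\frac1{\bar x}+\frac{\log(c_0c_1)}m .
\]
Letting $m\to\infty$ completes the proof.
\end{proof}

Stable stationary configurations take their values in $[\epsilon E_c,E_c)$. Assumption \ref{H} therefore holds, with $\bar x=E_c$, along every sequence on which $\epsilon\to1$. This gives an unconditional statement.

\begin{corollary}\label{C2}
Let $d\le2$ and fix $E_c>0$. As $L\to\infty$ and $\epsilon\to1$, at any relative speed, the conclusions of Theorem \ref{T4} hold with $\bar x=E_c$. In particular $L^d\lambda_L(1)/\om\to-1/E_c$.
\end{corollary}

The factor $2/(1+\epsilon)$ of Corollary \ref{C1} is attained at both ends of the range of $\epsilon$. For $\epsilon\to1$ this follows from Corollary \ref{C2} and $\kappa\le\om/(NE_c)$. For $\epsilon=0$, take $d=1$ and $1<E_c\le2$. The $\{0,1\}$-valued configurations with at most one zero then evolve as the one-dimensional sandpile, in which every active site has energy $2$. For this stationary state Assumption \ref{H} holds with $\bar x=1$, and $\kappa=\om/(2N)$. Hence $|\lambda_L(1)|/\kappa\to2$.

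\section{Conclusion.}

The slowest contraction in Zhang's model takes a number of excitations proportional to the volume, in every dimension and for all parameters. On any finite time interval, the Laplacian weighted by the activity determines the contraction of every mode up to constants independent of the size. These two facts require no information on avalanche statistics. For $d\le2$, a law of large numbers for the energy is enough to identify the transport operator exactly.

Three questions remain open. First, we have not proved Assumption \ref{H} for general fixed $\epsilon$ and $E_c$. Second, for $k\ge2$, Theorem \ref{T4}(b) identifies the $k$-th rate when $L\to\infty$ before $m\to\infty$. In the opposite order we have only the one-sided bound in (c), and exchanging the limits is delicate because rare factors can change the exponents of a matrix product \cite{Kifer}. Third, for $d\ge3$ the logarithm in Lemma \ref{L2}(a) is lost near the corners of the cube. Theorems \ref{T1} and \ref{T2} hold there, but our argument does not give the exact constant.

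\begin{thebibliography}{99}
\bibitem{BTW} P. Bak, C. Tang, K. Wiesenfeld, Phys. Rev. Lett. {\bf 59}, 381 (1987).
\bibitem{Zhang} Y.-C. Zhang, Phys. Rev. Lett. {\bf 63}, 470 (1989).
\bibitem{BCK} Ph. Blanchard, B. Cessac, T. Kr\"uger, \emph{What can one learn about Self-Organized Criticality from dynamical systems theory?}, J. Stat. Phys. {\bf 98}, 375 (2000).
\bibitem{CBK} B. Cessac, Ph. Blanchard, T. Kr\"uger, \emph{Lyapunov exponents and transport in the Zhang model of Self-Organized Criticality}, Phys. Rev. E {\bf 64}, 016133 (2001).
\bibitem{KR} B. Kruglikov, M. Rypdal, \emph{Dynamics and entropy in the Zhang model of Self-Organized Criticality}, arXiv:math/0411590.
\bibitem{DP} D. Dhar, P. Pradhan, \emph{Probability distribution of residence-times of grains in sandpile models}, arXiv:cond-mat/0404019.
\bibitem{PS} M. Pierre, D. Schmitt, \emph{Blowup in reaction-diffusion systems with dissipation of mass}, SIAM J. Math. Anal. {\bf 28}, 259 (1997).
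\bibitem{Dhar} D. Dhar, Phys. Rev. Lett. {\bf 64}, 1613 (1990).
\bibitem{Varga} R. S. Varga, \emph{Orderings of the successive overrelaxation scheme}, Pacific J. Math. {\bf 9}, 925 (1959).
\bibitem{BLP} A. Bensoussan, J.-L. Lions, G. Papanicolaou, \emph{Asymptotic Analysis for Periodic Structures}, North-Holland (1978).
\bibitem{Kifer} Yu. Kifer, \emph{Perturbations of random matrix products}, Z. Wahrsch. Verw. Gebiete {\bf 61}, 83 (1982).
\end{thebibliography}

\end{document}
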